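\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frd}{\mathfrak d}
\newcommand{\frg}{\mathfrak g}
\newcommand{\fri}{\mathfrak i}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frs}{\mathfrak s}
\newcommand{\fru}{\mathfrak u}
\newcommand{\caL}{\mathcal L}
\newcommand{\caP}{\mathcal P}
\newcommand{\caR}{\mathcal R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Abn}{Abn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[singular curves on flag manifolds]{singular curves on flag manifolds and the Sard property}
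\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frg=\bigoplus\frg(i)$ be the grading of a real semisimple Lie algebra attached to a parabolic subalgebra, and let $N$ be the Carnot group generated by $\frg(-1)$. We prove the sub-Riemannian Sard conjecture for $N$ and for all its quotients by connected normal subgroups. The endpoints of singular curves leaving the identity lie in an algebraic set of codimension at least three. On the flag manifold compactifying $N$, we determine exactly which pairs of points are joined by a singular curve. The abnormal set there is a union of Schubert varieties, while in $N$ it need not be closed.
\end{abstract}

\maketitle

\section{introduction}

Theorem \ref{t:main} below proves the sub-Riemannian Sard conjecture for the unipotent radicals of parabolic subgroups of real semisimple groups, and for their quotients. These groups have unbounded rank and step, and they include every Carnot group of step two. The theorem says that the critical values have codimension at least three, and this is best possible in every step greater than one. On the corresponding flag manifolds, Theorem \ref{t:flag} computes the set of critical values exactly.

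To explain the problem, let $D$ be a bracket-generating distribution on a manifold $M$, and fix $x\in M$. The endpoint map sends a curve that starts at $x$ and is tangent to $D$ to its final point. Its critical points are called singular curves, and its critical values form the abnormal set $\Abn_M(x)$. Sard's theorem does not apply, because the space of curves is infinite-dimensional. The Sard conjecture is the assertion that $\Abn_M(x)$ nevertheless has measure zero; see \cite[Section 10.2]{Mo} and \cite{Ag}.

Carnot groups are the infinitesimal models of such distributions, and so are the basic test case. Le Donne, Montgomery, Ottazzi, Pansu and Vittone \cite{LMOPV} showed that the abnormal set lies in a proper algebraic subset for groups of step two, and for the nilpotent factor of an Iwasawa decomposition. Boarotto and Vittone \cite{BV} treated rank two in step four and rank three in step three. In step two, Boarotto, Nalon and Vittone \cite{BNV} raised the bound on the codimension to three, settling a question from \cite{OV}; they also treated filiform groups. Theorem \ref{t:main} contains the step-two and Iwasawa results, and strengthens the latter.

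The proof views the nilpotent group $N$ as the open cell of a flag manifold $\caP=G/P$. A point $x\in\caP$ is a parabolic subalgebra, and we write $\fru_x$ for its nilradical. The moment map of $G$ is conserved along singular curves. Hence, if $x$ and $y$ are joined by one, then
\begin{equation}
\label{e:intro}
[\fru_x,\fru_x]\cap[\fru_y,\fru_y]\neq0 .
\end{equation}
This already shows that the abnormal set of $N$ has measure zero, which for minimal $P$ is the result of \cite{LMOPV} just mentioned. It does not settle the case of a quotient, since the projection of a null set need not be null. For that we keep track of covectors. The covector at the end of a singular curve is conormal to one of the finitely many $P$ orbits, and conormality survives projection. A separate argument, which uses the fact that left and right translations commute, then rules out codimension two.

Theorem \ref{t:flag} says that for simple $G$ the condition \eqref{e:intro} is also sufficient, apart from three explicit families. It gives the correct condition for those as well.

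Two limitations should be stated. First, we prove nothing about arbitrary Carnot groups. Each of them is a subgroup of some $N$, but our argument passes to quotients and not to subgroups. Second, the exact description is for $\caP$, and a singular curve joining two points of $N$ may be forced to leave $N$. Section \ref{s:remarks} shows that this does not change the dimension of the abnormal set when the root system is simply laced, but that it can prevent the set from being closed.

\section{singular curves and parabolic subalgebras}
\label{s:setting}

A curve $c:[0,1]\to M$ is \emph{horizontal} if it is absolutely continuous and its velocity is square integrable and lies in $D$. For a vector field $X$, let $H_X(\xi)=\langle\xi,X\rangle$ be the corresponding function on $T^*M$, and let $\vec H_X$ be its Hamiltonian vector field. Write $D^\perp\subset T^*M$ for the annihilator of $D$.

We use the following standard criterion; see \cite{Hs} or \cite[Chapter 5]{Mo}. A horizontal curve $c$ is singular if and only if it has an absolutely continuous, nowhere zero lift $\xi(t)\in D^\perp_{c(t)}$ such that, whenever $\dot c=\sum u_iX_i$ in a local frame of $D$,
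\begin{equation}
\label{e:ham}
\dot\xi=\sum_i u_i\,\vec H_{X_i}(\xi)\qquad\text{almost everywhere.}
\end{equation}
The next lemma is Noether's theorem in this setting. For a group acting on itself, it is the criterion used in \cite{LMOPV}.

\begin{lemma}
\label{l:noether}
Suppose a Lie group with Lie algebra $\frs$ acts transitively on $M$ and preserves $D$. Let $\mu:T^*M\to\frs^*$ be the moment map. A horizontal curve $c$ is singular if and only if
\[
\bigcap_t\mu\bigl(D^\perp_{c(t)}\bigr)\neq0 .
\]
\end{lemma}

\begin{proof}
The components of $\mu$ are the functions $H_Y$, where $Y$ is a vector field generated by $\frs$. Since $[X_i,Y]$ is a section of $D$, the function $\vec H_{X_i}(H_Y)=H_{[X_i,Y]}$ vanishes on $D^\perp$. So $\mu$ is constant along any solution of \eqref{e:ham} in $D^\perp$. By transitivity $\mu$ is injective on each cotangent space, so the constant is nonzero when $\xi$ is.

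Conversely, let $\lambda\neq0$ belong to the intersection, and define $\xi(t)\in D^\perp_{c(t)}$ by $\mu(\xi(t))=\lambda$. The projection and $\mu$ together embed $T^*M$ in $M\times\frs^*$, so $\xi$ is absolutely continuous. The differential of this embedding sends both sides of \eqref{e:ham} to $(\dot c,0)$. Thus \eqref{e:ham} holds.
\end{proof}

Now let $\frg$ be a real semisimple Lie algebra with connected adjoint group $G$. Complex Lie algebras are allowed, and are regarded as real ones. For the structure theory that follows, see \cite[Chapters VI and VII]{Kn} and \cite[Section 3.2]{CS}.

Fix a Cartan involution $\theta$ and a maximal abelian subspace $\fra$ of its $-1$-eigenspace. Let $\Sigma$ be the restricted root system, with root spaces $\frg_\alpha$ and Weyl group $W$, and choose positive roots. Fix $h\in\fra$ on which every simple root takes the value $0$ or $1$. Let $\frg(i)$ be the $i$-eigenspace of $\ad(h)$, and set
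\[
\frn=\bigoplus_{i\leq-1}\frg(i),\quad
\frd=\bigoplus_{i\geq-1}\frg(i),\quad
\frp=\bigoplus_{i\geq0}\frg(i),\quad
\fru=\bigoplus_{i\geq1}\frg(i),\quad
\fru'=\bigoplus_{i\geq2}\frg(i).
\]
Every parabolic subalgebra is conjugate to such a $\frp$. The space $\frg(-1)$ generates $\frn$, and likewise $\fru'=[\fru,\fru]$. We use the Killing form to identify $\frg^*$ with $\frg$ and $\frn^*$ with $\fru$. The annihilators of $\frp$ and $\frd$ are then $\fru$ and $\fru'$.

Let $P$ be the normalizer of $\frp$ in $G$, and let $\caP=G/P$, with base point $o$. For $x=g\cdot o$, write $\frd_x,\frp_x,\fru_x,\fru'_x$ for the images of $\frd,\frp,\fru,\fru'$ under $\Ad(g)$. The subspaces
\[
D_x=\frd_x/\frp_x\ \subset\ \frg/\frp_x=T_x\caP
\]
form a $G$-invariant bracket-generating distribution. The map $n\mapsto n\cdot o$ identifies $N=\exp\frn$ with an open subset of $\caP$. On this subset $D$ is the left-invariant distribution defined by $\frg(-1)$.

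By Lemma \ref{l:noether}, a horizontal curve in $\caP$ is singular if and only if it lies in one of the closed sets
\begin{equation}
\label{e:fiber}
\caP_\lambda=\{x\in\caP\;|\;\lambda\in\fru'_x\},\qquad \lambda\in\frg,\ \lambda\neq0 .
\end{equation}
These are subsets of partial Springer fibers.

We regard each $x\in Wh$ as the point of $\caP$ for which $\frp_x$ is the sum of the nonnegative eigenspaces of $\ad(x)$. Thus $h$ is the point $o$. By the Bruhat decomposition, every $P$ orbit on $\caP$ meets $Wh$. So there are finitely many orbits, and each is a semialgebraic submanifold. The tangent space to $P\cdot y$ at $y$ is $(\frp+\frp_y)/\frp_y$. Hence, as in the construction of the Steinberg variety \cite{St},
\begin{equation}
\label{e:conormal}
\text{the conormal space to $P\cdot y$ at $y$ is }\ \fru\cap\fru_y .
\end{equation}

\begin{definition}
\label{d:quotient}
Let $\fri$ be any ideal of $\frn$, graded or not. Set $\frm=\frn/\fri$ and $M=N/\exp\fri$, and let $V$ be the image of $\frg(-1)$ in $\frm$. We call $M$, with the left-invariant distribution defined by $V$, a \emph{parabolic quotient}. The exponential map identifies $M$ with the vector space $\frm$, and algebraic subsets of $M$ are understood in these coordinates.\qed
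\end{definition}

\begin{example}
\label{ex:steptwo}
Let $\frg=\mathfrak{so}(r+1,r)$ and $h=(1,\dots,1)$. Then $\frn=\R^r\oplus\bigwedge^2\R^r$ is the free nilpotent Lie algebra of rank $r$ and step two. So every Carnot group of step two is a parabolic quotient.\qed
\end{example}

\begin{example}
\label{ex:block}
Let $\frg=\mathfrak{sl}(r,\R)$. Then $N$ consists of the block lower unitriangular matrices with prescribed block sizes $r_0,\dots,r_s$, and it has step $s$. One may take for $\fri$ any term of the lower central series. One may also take any subspace of the center $\mathrm{Hom}(\R^{r_0},\R^{r_s})$.\qed
\end{example}

\section{statement of main results}
\label{s:main}

\subsection{Parabolic quotients}

\begin{theorem}
\label{t:main}
Let $M$ be a parabolic quotient as in Definition \ref{d:quotient}. Then $\Abn_M(1)$ is contained in a real algebraic subset of $M$ of codimension at least three. In particular, the Sard conjecture holds for $M$.
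\end{theorem}

\subsection{Flag manifolds}
Suppose $\frg$ is simple and noncompact. We call the pair $(\frg,h)$ \emph{special} if $\frg$ is a split Lie algebra over $\F=\R$ or $\C$ and one of the following holds. Coordinates are the standard ones.
\begin{enumerate}
\item[(B)] $\frg$ has type $B_r$ with $r\geq2$, and $h=(2,\dots,2,1,\dots,1)$ with both values occurring. A point $x\in\caP$ is a flag of two isotropic subspaces of $\F^{2r+1}$. The larger one, denoted $F_x$, has dimension $r$.
\item[(C)] $\frg$ has type $C_r$ with $r\geq3$, and $h=(\frac32,\frac12,\dots,\frac12)$. A point $x\in\caP$ is a line $\ell_x$ inside a Lagrangian subspace $F_x$ of $\F^{2r}$.
\item[(G)] $\frg$ has type $G_2$ and $\frp$ is a Borel subalgebra. We write $a$ for the short simple root and $b$ for the long one.
\end{enumerate}

\begin{theorem}
\label{t:flag}
Let $\frg$ be simple and noncompact, and let $x,y\in\caP$. If $(\frg,h)$ is not special, then $x$ and $y$ are joined by a singular curve if and only if
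\[
\fru'_x\cap\fru'_y\neq0 .
\]
In the special cases they are joined by a singular curve if and only if
\begin{enumerate}
\item[(B)] $\dim_\F(F_x\cap F_y)\geq2$;
\item[(C)] $\ell_x=\ell_y$;
\item[(G)] their relative position is at most $s_bs_as_b$ in the Bruhat order.
\end{enumerate}
In all cases $\Abn_\caP(o)$ is a $P$-stable algebraic subset of $\caP$ of codimension at least three.
\end{theorem}

\noindent The proofs occupy Sections \ref{s:proof1} and \ref{s:proof2}. We first record two consequences.

\begin{remark}
If $\frg$ is only semisimple, $\caP$ is a product over its simple factors. By \eqref{e:fiber}, a horizontal curve is singular exactly when one of its components is. So Theorem \ref{t:flag} determines the abnormal set of every real flag manifold.\qed
\end{remark}

\begin{remark}
The annihilator of any $G$-invariant distribution containing $D$ lies in $D^\perp$. By Lemma \ref{l:noether}, the ends of its singular curves satisfy \eqref{e:intro}. We show in Section \ref{s:end} that \eqref{e:intro} defines a set of codimension at least three. So this bound holds for all such distributions.\qed
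\end{remark}

\section{proof of theorem \ref{t:main}}
\label{s:proof1}

\subsection{Preliminary results}
The first lemma shows that a covector on $N$ satisfies more equations along a singular curve than the group $N$ alone would suggest. Equations of this kind were obtained from Tanaka prolongations in \cite{LLMV}.

\begin{lemma}
\label{l:ode}
Let $n(t)$ be a horizontal curve in $N$ with $n(0)=1$, and put $u=n^{-1}\dot n$. Suppose $\lambda\in\fru$ is orthogonal to $\Ad(n(t))\frg(-1)$ for all $t$. Then $\lambda\in\Ad(n(t))\fru'$ for all $t$. Moreover, if $\lambda_i(t)$ is the component of $\Ad(n(t))^{-1}\lambda$ in $\frg(i)$, then
\begin{equation}
\label{e:kernel}
[\lambda_2(t),u(t)]=0\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
Since $u(t)\in\frg(-1)$, differentiation gives
\begin{equation}
\label{e:ode}
\dot\lambda_i=[\lambda_{i+1},u].
\end{equation}
The hypothesis says that $\lambda_1$ vanishes identically, and this gives \eqref{e:kernel}. For $i\leq0$ we have $\lambda_i(0)=0$. By \eqref{e:ode} and descending induction, $\lambda_i$ vanishes identically for all $i\leq1$.
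\end{proof}

The second result has nothing to do with semisimple groups.

\begin{prop}
\label{p:codim}
Let $M$ be a Lie group, and let $V$ be a subspace that generates its Lie algebra. There is no nonempty submanifold $Z\subset M$ of codimension two that carries a smooth, nowhere zero conormal field $\xi$ annihilating both the left and the right translates of $V$.
\end{prop}

\begin{proof}
Suppose that $Z$ and $\xi$ exist. Let $\caL$ and $\caR$ be the sets of left-invariant and right-invariant vector fields given by a basis of $V$. Each set is bracket generating, and every field in $\caL$ commutes with every field in $\caR$.

We work in a coordinate cube with two distinguished coordinates $f$ and $q$, chosen so that $Z=\{f=q=0\}$ and $df=\xi$ along $Z$. Parentheses denote ideals of smooth functions on the cube, so $(f,q)$ is the ideal of $Z$. By hypothesis $Tf\in(f,q)$ for all $T\in\caL\cup\caR$.

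If $Xq$ vanished on $Z$ for every $X\in\caL$, then these fields and all their brackets would be tangent to $Z$, which is impossible. After shrinking the cube around a suitable point of $Z$, we may therefore assume that $X_0q$ is nowhere zero for some $X_0\in\caL$. After shrinking again, $Y_0q$ is nowhere zero for some $Y_0\in\caR$.

We claim that for each $k\geq1$ there is a function $f_k\in f+(q^2)$ such that
\begin{equation}
\label{e:claim}
Tf_k\in(f_k,q^k)\qquad\text{for all }T\in\caL\cup\caR .
\end{equation}
Take $f_1=f$. Given $f_k$, write $Tf_k\equiv a_Tq^k$ modulo $(f_k)$. For $X\in\caL$ and $Y\in\caR$ we obtain, modulo $(f_k,q^k)$,
\[
YXf_k\equiv k\,a_X\,(Yq)\,q^{k-1}
\qquad\text{and}\qquad
XYf_k\equiv k\,a_Y\,(Xq)\,q^{k-1}.
\]
The two left-hand sides are equal. Near $Z$, the set $\{f_k=0\}$ is a smooth hypersurface in which $q$ is a defining function for $Z$. Restricting to it and dividing by $q^{k-1}$ gives
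\[
a_X\,Yq=a_Y\,Xq\qquad\text{on }Z.
\]
Put $\kappa=a_{Y_0}/Y_0q$. Taking $Y=Y_0$ shows that $a_X=\kappa\,Xq$ on $Z$ for all $X\in\caL$. Taking $X=X_0$ then shows that $a_Y=\kappa\,Yq$ on $Z$ for all $Y\in\caR$. So $a_T-\kappa\,Tq$ lies in $(f,q)=(f_k,q)$ for every $T$. Define
\[
f_{k+1}=f_k-\frac{\kappa\,q^{k+1}}{k+1}.
\]
Modulo the ideal $(f_k,q^{k+1})=(f_{k+1},q^{k+1})$, we have $Tf_{k+1}\equiv(a_T-\kappa\,Tq)\,q^k\equiv0$. This proves the claim.

By \eqref{e:claim} and induction on $j$,
\[
X_1\cdots X_jf_k\in(f_k,q^{k-j+1})\qquad\text{for }X_1,\dots,X_j\in\caL\text{ and }1\leq j\leq k .
\]
These functions vanish on $Z$. Since $df_k=\xi$ along $Z$, the covector $\xi$ annihilates every bracket of length at most $k$ of fields in $\caL$. For large $k$ this forces $\xi=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
\label{s:mainproof}
If $V=\frm$ there are no singular curves. So assume $V\neq\frm$, which implies $\dim M\geq3$. Let $\pi:N\to M$ be the projection, and identify $\frm^*$ with the annihilator of $\fri$ in $\fru$. Consider the semialgebraic set
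\[
\Gamma=\bigl\{(n,\lambda)\in N\times\frm^*\;\big|\;\lambda\neq0,\ \lambda\in\fru'\cap\Ad(n)\fru'\bigr\},
\]
and let $A\subset M$ be its image under $(n,\lambda)\mapsto\pi(n)$.

We first check that $\Abn_M(1)\subset A$. Let $c$ be a singular curve with $c(0)=1$. By Lemma \ref{l:noether}, applied to $M$ acting on itself, some nonzero $\lambda\in\frm^*$ annihilates $\Ad(c(t))V$ for all $t$. Using a linear section of $\frg(-1)\to V$, lift $c$ to a horizontal curve $n(t)$ in $N$ starting at $1$. Lemma \ref{l:ode}, at $t=0$ and $t=1$, gives $(n(1),\lambda)\in\Gamma$. So $c(1)\in A$.

A semialgebraic set has the same dimension as its Zariski closure; for this and the other facts about such sets used here, see \cite[Chapters 2 and 9]{BCR}. It is therefore enough to prove
\begin{equation}
\label{e:dimA}
\dim A\leq\dim M-3 .
\end{equation}
Suppose not. Since $P$ has finitely many orbits on $\caP$, we can partition $\Gamma$ into finitely many smooth semialgebraic pieces, on each of which $n$ stays in a single orbit. The image of some piece has dimension at least $\dim M-2$, so at some point of that piece the map to $M$ has rank at least $\dim M-2$. We obtain a $P$ orbit $C$, a submanifold $Z\subset M$ of codimension two, and a smooth map
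\[
Z\longrightarrow\Gamma,\qquad z\longmapsto(n(z),\lambda(z)),
\]
such that $\pi(n(z))=z$ and $n(z)\in C$.

Let $\xi(z)\in T^*_zM$ be the right translate of $\lambda(z)$. It is nonzero. It annihilates the right translate of $V$ because $\lambda(z)\in\fru'$. It annihilates the left translate because $\lambda(z)\in\Ad(n(z))\fru'$.

Finally, let $v\in T_zZ$, and write $y=n(z)$. The vector $dn(v)\in T_yN$ is the right translate of some $Y\in\frn$, and $\langle\xi(z),v\rangle=\langle\lambda(z),Y\rangle$. As a vector in $T_y\caP$, it is $Y+\frp_y$, and it is tangent to $C$. Since $\lambda(z)\in\fru\cap\fru_y$, statement \eqref{e:conormal} gives $\langle\lambda(z),Y\rangle=0$. Thus $\xi$ is conormal to $Z$. This contradicts Proposition \ref{p:codim}, and proves \eqref{e:dimA}.\qed

\section{proof of theorem \ref{t:flag}}
\label{s:proof2}

In this section $\frg$ is simple and noncompact. A root is \emph{long} if its length is maximal in $\Sigma$. All the conditions in Theorem \ref{t:flag} are invariant under $G$, so we may assume that $x,y\in Wh$. Then $\fru'_x\cap\fru'_y$ is the sum of the root spaces indexed by
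\[
R(x,y)=\{\alpha\in\Sigma\;|\;\alpha(x)\geq2\text{ and }\alpha(y)\geq2\}.
\]

\subsection{Horizontal arcs}

\begin{lemma}
\label{l:arc}
Let $x\in Wh$.
\begin{enumerate}
\item[(a)] If $x\neq h$, there is a positive root $\gamma$ with $\gamma(x)=-1$.
\item[(b)] Suppose $\gamma(x)=-1$ and $0\neq E\in\frg_\gamma$. The closure of $\{\exp(tE)\cdot x\;|\;t\geq0\}$ is a horizontal arc from $x$ to $s_\gamma x=x+\gamma^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $-1$-eigenspace of $\ad(x)$ generates the sum of the negative eigenspaces. If it involves only negative roots, then so does that sum. In that case $x$ is dominant, so $x=h$.

(b) Rescale $E$ by a positive number so that $E$, $\gamma^\vee$ and $-\theta E$ form a standard basis of a copy of $\mathfrak{sl}(2,\R)$. Put $k(s)=\exp s(E+\theta E)$. Then $k(\pi/2)$ represents $s_\gamma$. Since $E+\theta E\in\frd_x$, the smooth curve $k(s)\cdot x$ is horizontal. Both $\gamma^\vee$ and $\theta E$ lie in $\frp_x$, and
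\[
\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix}
=\begin{pmatrix}1&\tan s\\0&1\end{pmatrix}
\begin{pmatrix}1/\cos s&0\\-\sin s&\cos s\end{pmatrix}.
\]
Hence $k(s)\cdot x=\exp(\tan(s)E)\cdot x$ for $0\leq s<\pi/2$.
\end{proof}

Fix a dominant root $\beta$ with $2\beta\notin\Sigma$, and a nonzero $\lambda\in\frg_\beta$. Let $x\in Wh$ satisfy $\beta(x)\geq2$, so that $x\in\caP_\lambda$. We call a positive root $\gamma$ with $\gamma(x)=-1$ a \emph{move} at $x$ if either some nonzero $E\in\frg_\gamma$ commutes with $\lambda$, or $\beta(x)\geq3$.

\begin{lemma}
\label{l:move}
If $\gamma$ is a move at $x$, then $x$ is joined to $x+\gamma^\vee$ by a horizontal arc in $\caP_\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:arc}(b), it is enough to find a nonzero $E\in\frg_\gamma$ with $\exp(-t\ad E)\lambda\in\fru'_x$ for all $t$. Any $E$ commuting with $\lambda$ will do.

Suppose instead that $\beta(x)\geq3$, and take any nonzero $E$. Since $\beta$ is dominant, $|\beta+2\gamma|^2\geq|\beta|^2+4|\gamma|^2$. Squared lengths of roots differ by a factor of at most four, so $\beta+2\gamma$ is not a root. Thus $\exp(-t\ad E)\lambda=\lambda-t[E,\lambda]$. This lies in $\fru'_x$ because $(\beta+\gamma)(x)\geq2$.
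\end{proof}

\subsection{Existence of moves}

\begin{prop}
\label{p:moves}
Suppose $x\in Wh$ satisfies $x\neq h$ and $\beta(x)\geq2$, and there is no move at $x$. Then $\beta$ is not long, and $(\frg,h)$ is special.
\end{prop}

\begin{proof}
Let $S$ be the set of positive roots $\gamma$ with $\gamma(x)=-1$. It is nonempty by Lemma \ref{l:arc}(a). Since there is no move, $\beta(x)=2$, and $\ad(\lambda)$ is injective on $\frg_\gamma$ for each $\gamma\in S$. In particular,
\begin{equation}
\label{e:S}
\beta+\gamma\in\Sigma\qquad\text{for all }\gamma\in S .
\end{equation}

For $\gamma\in S$, the root $\beta+\gamma$ is strictly longer than both $\beta$ and $\gamma$. So $\beta$ is not long. If $\Sigma$ is reduced, $\beta$ and $\gamma$ are short and $\beta+\gamma$ is long. If $\Sigma$ has type $BC_r$, then $r\geq2$, $\beta=e_1+e_2$ and $\gamma=e_1-e_2$. In either case $\gamma$ is conjugate to $\beta$ and $\beta+\gamma$ is long. By injectivity, the multiplicity $m$ of $\beta$ is at most the multiplicity $m'$ of a long root.

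Here are the algebras, other than the split and complex ones, that have such a root $\beta$; see \cite[Chapter X, Table VI]{He}.
\[
\begin{array}{l|c}
\frg&(m,m')\\ \hline
\mathfrak{su}(p,q)&(2,1)\\
\mathfrak{so}(p,q),\ p\geq q+2&(p-q,1)\\
\mathfrak{sp}(p,q)&(4,3)\\
\mathfrak{so}^*(2p)&(4,1)\\
E_{6(2)},\ E_{7(-5)},\ E_{8(-24)}&(2,1),\ (4,1),\ (8,1)\\
E_{6(-14)},\ E_{7(-25)}&(6,1),\ (8,1)
\end{array}
\]
In each of them $m>m'$. So $\frg$ is split or complex, of type $B$, $C$, $F_4$ or $G_2$. We treat these in turn.

\smallskip
\emph{Type $B_r$, $r\geq2$.} Here $\beta=e_1$, so $x_1=2$. By \eqref{e:S}, $S\subset\{e_2,\dots,e_r\}$, so $x_j=-1$ for some $j$. No $|x_k|$ equals $3$, since one of $e_1\pm e_k$ would then lie in $S$. No $x_k$ is zero, since $e_j+e_k$ would lie in $S$. The coordinates of $h$ take every integer value from $1$ to $h_1$. Hence $h$ is as in (B).

\smallskip
\emph{Type $C_r$, $r\geq3$.} Here $\beta=e_1+e_2$, and \eqref{e:S} gives $S=\{e_1-e_2\}$. So $x_1=\frac12$ and $x_2=\frac32$. Let $k\geq3$. Then $|x_k|\neq\frac32$ because $e_1\pm e_k\notin S$, and $|x_k|\neq\frac52$ because $e_2\pm e_k\notin S$. The coordinates of $h$ take all the values $\frac12,\frac32,\dots,h_1$. Hence $h$ is as in (C).

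\smallskip
\emph{Type $F_4$.} The positive roots are the $e_i$, the $e_i\pm e_j$ with $i<j$, and the $\frac12(e_1\pm e_2\pm e_3\pm e_4)$. Here $\beta=e_1$ and $S\subset\{e_2,e_3,e_4\}$. The coordinates of $x$ are integers with even sum. One is $x_1=2$, and another is $-1$. So the remaining two have absolute values $p$ and $q$, with $p$ odd and $q$ even. As in type $B$, we have $p\neq3$ and $q\neq0$. Since $S$ contains none of the roots $\frac12(e_1\pm e_2\pm e_3\pm e_4)$, no sum $\pm1\pm p\pm q$ equals $4$.

The point $(2,1,p,q)$ lies in $Wh$. So the roots taking the value $0$ or $1$ on it include a system of simple roots, and they span $\fra^*$. There are three cases.
\begin{itemize}
\item If $p=1$, then $q\geq8$, and all these roots are orthogonal to $e_4$.
\item If $p\geq5$ and $q=2$, then $p\geq9$, and all are orthogonal to $e_3$.
\item If $p\geq5$ and $q\geq4$, all are orthogonal to $e_3+e_4$.
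\end{itemize}
Each case is a contradiction, so type $F_4$ does not occur.

\smallskip
\emph{Type $G_2$.} Here $\beta=2a+b$ and $S\subset\{a,a+b\}$. The values of $a$ and $a+b$ on $x$ add up to $2$, so they are $-1$ and $3$ in some order. The largest value of a short root on $Wh$ is $2a(h)+b(h)$. Hence $a(h)=b(h)=1$, which is (G).
\end{proof}

We can now construct singular curves. Suppose $R(x,y)$ contains a root $\beta$, and that either $\beta$ is long or $(\frg,h)$ is not special. Replacing $\beta$ by $2\beta$ if that is a root, and then applying an element of $W$ to $x$, $y$ and $\beta$, we may assume that $\beta$ is dominant and $2\beta\notin\Sigma$. Fix a nonzero $\lambda\in\frg_\beta$.

By Proposition \ref{p:moves}, there is a move at every point of $Wh\cap\caP_\lambda$ other than $h$. Each move adds a positive coroot, so any sequence of moves stops, and it can only stop at $h$. By Lemma \ref{l:move}, both $x$ and $y$ are joined to $h$ by horizontal curves in $\caP_\lambda$. Following the first and then the reverse of the second gives a singular curve from $x$ to $y$.

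Together with \eqref{e:fiber}, this proves the criterion when $(\frg,h)$ is not special.

\subsection{The special cases}
In each case we check that the condition in Theorem \ref{t:flag} holds exactly when $R(x,y)$ contains a long root. Sufficiency then follows from the construction just given. For necessity, let $c$ be a horizontal curve from $x$ to $y$ in $\caP_\lambda$, where $\lambda\neq0$. In particular $R(x,y)$ is nonempty.

\smallskip
\emph{Case} (B). The coordinates of $x$ and $y$ lie in $\{\pm1,\pm2\}$, and $\dim_\F(F_x\cap F_y)$ is the number of places in which they have the same sign. A long root $\pm e_i\pm e_j$ is at least $2$ on $x$ exactly when both of its terms are positive on $x$. So $R(x,y)$ contains a long root if and only if $\dim_\F(F_x\cap F_y)\geq2$.

Suppose this dimension is at most one. Then $R(x,y)$ consists of a single short root. Identify $\frg$ with $\bigwedge^2\F^{2r+1}$. Then $\lambda=v\wedge v_0$, where $v$ is a vector of nonzero weight and $v_0$ is the nonisotropic vector of weight zero.

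The eigenvalues of $h$ on $\F^{2r+1}$ lie between $-2$ and $2$. The space $F_o$ is the sum of the positive eigenspaces, and $F_o^\perp$ is the sum of the nonnegative ones. So for every $z\in\caP$,
\[
\fru'_zF_z=0\qquad\text{and}\qquad\frd_zF_z\subset F_z^\perp .
\]
The first relation gives $F_{c(t)}\subset\ker\lambda\subset v_0^\perp$. By the second, the derivative of a section of $F_{c(t)}$ then lies in $F_{c(t)}^\perp\cap v_0^\perp=F_{c(t)}$. Thus $F_{c(t)}$ is constant, and $F_x=F_y$. Since $r\geq2$, this is a contradiction.

\smallskip
\emph{Case} (C). A long root $\pm2e_i$ is at least $2$ on $x$ exactly when $\ell_x$ has weight $\pm e_i$. So $R(x,y)$ contains a long root if and only if $\ell_x=\ell_y$.

Identify $\frg$ with the symmetric square of $\F^{2r}$. Then $\fru'_z=\ell_z\cdot F_z$ for every $z\in\caP$. So $\ell_{c(t)}$ is spanned by a linear factor of $\lambda$. There are at most two such lines, so by continuity $\ell_{c(t)}$ is constant.

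\smallskip
\emph{Case} (G). The twelve points of $Wh$ lie one in each Weyl chamber. On the six chambers where it is positive, a long root takes the successive values $1,4,5,5,4,1$, and a short root takes the values $1,2,3,3,2,1$. So each root is at least $2$ on exactly the four chambers nearest to it.

Let $w$ be the relative position of $x$ and $y$, and let $d$ be its length. Then $R(x,y)$ is empty if $d\geq4$. Otherwise it consists of $4-d$ consecutive roots, whose lengths alternate. When $d=3$, the single root is long for $w=s_bs_as_b$ and short for $w=s_as_bs_a$. So $R(x,y)$ contains a long root if and only if $w\leq s_bs_as_b$.

It remains to exclude $w=s_as_bs_a$. We may assume $x=h$. The single root then takes the value $2$ on $h$, so $\lambda\in\frg(2)=\frg_{a+b}$. Let $[0,t_0]$ be the largest initial interval on which $c=o$. Since $y\neq x$, we have $t_0<1$. For $t$ slightly larger than $t_0$, the curve lies in $N$ and the component $\lambda_2(t)$ of Lemma \ref{l:ode} is nonzero. Bracketing with a nonzero element of $\frg_{a+b}$ is injective on $\frg(-1)=\frg_{-a}\oplus\frg_{-b}$. By \eqref{e:kernel}, $c$ is constant beyond $t_0$, a contradiction.

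\subsection{End of the proof}
\label{s:end}
Each of the conditions just established defines a $P$-stable algebraic subset of $\caP$. That subset is contained in
\[
B=\{y\in\caP\;|\;\fru'\cap\fru'_y\neq0\}.
\]
Now $B\cap N$ is the set $A$ of Section \ref{s:mainproof} for $\fri=0$, so it has codimension at least three by \eqref{e:dimA}. Positive root vectors lie in $\frp$, so repeated use of Lemma \ref{l:arc} shows that $o$ is in the closure of every $P$ orbit. Hence every $P$ orbit meets the open set $N$. Since $B$ is a union of $P$ orbits, it has codimension at least three.\qed

\section{remarks on the open cell}
\label{s:remarks}

We finish by comparing $\Abn_N(1)$ with the larger set $\Abn_\caP(o)$.

\begin{prop}
\label{p:cell}
Suppose $\frg$ is simple, all roots in $\Sigma$ have the same length, and $\fru'\neq0$. Let $d$ be the least value of $\dim(\fru_x\cap\fru_y)$ over the pairs $x,y\in Wh$ with $R(x,y)$ nonempty. Then $\Abn_\caP(o)$ has codimension $d$, and $\Abn_N(1)$ contains a submanifold of codimension $d$.
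\end{prop}

\begin{proof}
The first assertion follows from Theorem \ref{t:flag} and \eqref{e:conormal}. For the second, choose $x$ and $y$ attaining the minimum. We may assume that $R(x,y)$ contains the highest root $\beta$. Fix a nonzero $\lambda\in\frg_\beta$.

Let $x=x_0,x_1,\dots,x_k=h$ be a sequence of moves, given by positive root vectors $E_1,\dots,E_k$. These commute with $\lambda$. For $t\in\R^k$ define
\[
g_{k+1}=1,\qquad g_i=g_{i+1}\exp(t_iE_i),\qquad p_i=g_{i+1}\cdot x_i .
\]
Then $p_k=o$. For $t_i\geq0$, the point $p_{i-1}$ lies on the $g_{i+1}$-translate of the $i$th arc. This translate lies in $\caP_\lambda$ and ends at $p_i$, and $p_{i-1}$ tends to $p_i$ as $t_i\to+\infty$.

Choose $t_k,t_{k-1},\dots,t_1$ in turn, each sufficiently large. Then $x(t)=p_0$ is joined to $o$ by a horizontal curve in $N\cap\caP_\lambda$. The parameters $t$ obtained in this way are Zariski dense in $\R^k$. Define $y(s)$ from $y$ in the same way.

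The condition $\dim(\fru_{x(t)}\cap\fru_{y(s)})\leq d$ is Zariski open in $(t,s)$, and it holds at the origin. So it holds for the two ends of some singular curve contained in $N$. Translate this curve by an element of $N$ so that it starts at $o$. By \eqref{e:conormal}, it then ends on a $P$ orbit of codimension at most $d$, and hence exactly $d$. Elements of $P$ near the identity keep the curve inside $N$. So $\Abn_N(1)$ contains a nonempty open subset of that orbit.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $\caP$ be the manifold of complete flags in $\R^r$, with $r\geq3$. Then $N$ is the group of lower unitriangular matrices, which has step $r-1$. Given two flags, choose a basis $v_1,\dots,v_r$ such that $v_i$ enters the first flag at step $i$ and the second at step $w(i)$. By Theorem \ref{t:flag}, the flags are joined by a singular curve if and only if there are $i$ and $j$ with
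\[
j\geq i+2\qquad\text{and}\qquad w(j)\geq w(i)+2 .
\]
This holds when the second flag is given by the ordered basis $v_r,v_{r-1},\dots,v_4,v_1,v_2,v_3$. In that case the two nilradicals meet in dimension three. By Proposition \ref{p:cell}, the bound in Theorem \ref{t:main} is attained in every step greater than one.\qed
\end{example}

\begin{example}
\label{ex:notclosed}
Among the questions raised in \cite{LMOPV} is whether the abnormal set of a simply connected group is closed. This fails for $r=4$ in the previous example. Write $E_{ij}$ for the matrix units. Then $\frg(-1)$ is spanned by $E_{21},E_{32},E_{43}$, and $\fru'$ is spanned by $E_{13},E_{24},E_{14}$.

For $\varepsilon\neq0$ put $\tau=-1/\varepsilon$, and consider
\[
n_\varepsilon=\exp(\tau E_{21})\exp(\varepsilon E_{32})\exp(-\tau E_{21})=1+\varepsilon E_{32}+E_{31}.
\]
The three factors define a horizontal curve $n(t)$ from $1$ to $n_\varepsilon$. Let $\lambda=E_{14}+\tau E_{24}$. Along the curve, $\Ad(n(t))^{-1}\lambda$ stays in $E_{14}+\R E_{24}$, which is contained in $\fru'$. So $n_\varepsilon\in\Abn_N(1)$.

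The limit as $\varepsilon\to0$ is $n_0=1+E_{31}$. A direct computation gives $\fru'\cap\Ad(n_0)\fru'=\R E_{24}$. By Lemma \ref{l:ode}, a singular curve in $N$ from $1$ to $n_0$ must therefore have covector $E_{24}$, up to a scalar. Equation \eqref{e:ode} then gives $\lambda_3=0$ and $\lambda_2=E_{24}$ for all $t$. By \eqref{e:kernel}, the velocity $u$ lies in $\R E_{21}$, so the curve cannot reach $n_0$. Thus $\Abn_N(1)$ is not closed, although by Theorem \ref{t:flag} the point $n_0$ is reached by a singular curve in $\caP$.\qed
\end{example}

\end{document}
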